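\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\re}{Re}
\def\p{\partial}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\e{\mathbf e}
\begin{document}
\title[Holomorphic families of ideally analytic solutions]
{Holomorphic families of ideally analytic solutions\\
of systems with regular singularities}
\author{Claude}
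\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider overdetermined systems with regular singularities along several
walls and with any number of holomorphic parameters. With no condition on
the exponents, we show that the tempered solutions are ideally analytic and
are determined by their boundary values, and we characterize the systems
whose boundary values are arbitrary. When the exponents are holomorphic
functions of the parameter alone, we parametrize all these solutions at once
over any convex parameter domain. In general this requires differential
operators of infinite order.
\end{abstract}
\maketitle

\section{Introduction}
Near the edge of the boundary of a symmetric space, the joint eigenfunctions
of the invariant differential operators satisfy a system with regular
singularities along normally crossing walls $t_1=0,\dots,t_n=0$
(cf.~\cite{KO}, \cite{O1}). For a generic eigenvalue there is a solution
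$t^\lambda(\phi(x)+\cdots)$ for each exponent $\lambda$ and each analytic
function $\phi$ on the edge. These solutions may acquire poles or become
dependent when two exponents differ by an integral vector. One would like a
description of the solutions which remains holomorphic and bijective there.

The main theorem of Oshima's paper, \cite[Theorem~6.5]{O2}, gives such a
description for a complete system of rank $r$. It is a bijection from
$r$-tuples of analytic functions on the edge onto the ideally analytic
solutions, holomorphic in a parameter $z$. There $z$ is a single variable in
a small disc, the exponents are holomorphic in $z$ and independent of $x$,
and for $z\ne0$ the system has to be semisimple and non-resonant.

For a determined system with one wall, more is known locally. Following
Baouendi and Goulaouic \cite{BG} and Tahara \cite{Ta}, Mandai \cite{Ma} and
Mandai and Tahara \cite{MT} described all the multivalued solutions with no
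assumption on the exponents. Related results are \cite{Bo}, for Pfaffian
systems without the variable $x$, and \cite{LM}, for modules which are
Fuchsian along a submanifold.

We improve Oshima's theorem in two ways. First, Theorem~\ref{thm:local}
removes all the restrictions listed above. The number of parameters is
arbitrary, and the exponents may depend on $x$, branch, and be multiple or
resonant everywhere. The only condition left, which we call
\emph{involutivity}, is necessary as well as sufficient. Families of
commuting scalar operators of the usual kind satisfy it.

Second, Theorem~\ref{thm:global} removes the shrinking of the parameter
space. Under the standing assumptions of \cite[\S6]{O2}, a single holomorphic
bijection serves for all $z$ in a convex domain of $\C^\ell$, across all the
resonances. We know of no earlier result of this kind, even for one wall.
The bijection involves differential operators of infinite order, and we show
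that they cannot be avoided. We have not been able to decide whether this
global theorem persists when the exponents branch or depend on $x$.

In \S\ref{sec:sys} we define involutivity and reduce a complete system to a
formal Pfaffian system. In \S\ref{sec:formal} we solve the latter and obtain
the \emph{induced equations} for the boundary values. As in \cite{Ma} and
\cite{BS}, nearby exponents are treated together.

In \S\ref{sec:local} we prove that formal solutions converge and that every
tempered solution is the sum of one. This gives the local theorem. The
estimates use the classical norms of Nagumo, and the asymptotic expansion is
obtained by the successive improvement familiar from Harish-Chandra's work
(cf.~\cite{BS}).

In \S\ref{sec:global} we prove the global theorem. The dilation
$t\mapsto Tt$ joins the system to its indicial system, and the transition
matrices between the local descriptions are polynomials in $T$. This allows
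us to adapt the patching argument from Quillen's solution of Serre's problem
\cite{Qu}.

In \S\ref{sec:all} we remove the growth condition under a stronger hypothesis
on the symbols, which extends \cite[Theorem~6.7]{O2} to edges of positive
dimension. In \S\ref{sec:ex} we give examples.

\section{Complete systems and involutive systems}\label{sec:sys}
Let $Y$ and $U$ be connected complex manifolds, possibly points, and put
$X=Y\times U$. We write $x=(x_1,\dots,x_{n'})$ for local coordinates on the
edge $Y$ and $z\in U$ for the parameter. A real analytic edge is handled by
taking for $Y$ a complexification to which the coefficients extend. Let $\cO$
be the sheaf of holomorphic functions on $X$, and $\cD$ the sheaf of
differential operators in $x$ with coefficients in $\cO$. For
$t,\mu\in\C^n$ put
\begin{gather*}
 y_j=\log t_j,\quad \vartheta_j=t_j\frac{\p}{\p t_j}=\frac{\p}{\p y_j},\quad
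 E=\vartheta_1+\dots+\vartheta_n,\quad \e=(1,\dots,1),\\
 \hgt\mu=\re(\mu_1+\dots+\mu_n),\qquad \|y\|=|y_1|+\dots+|y_n|.
\end{gather*}
The letter $K$ denotes various positive constants.

As in \cite{O2}, let $\cD_*$ be the ring of finite sums
$\sum a_{\alpha\beta}(t,x,z)\vartheta^\alpha\p_x^\beta$ whose coefficients are
holomorphic near $\{0\}\times X$ and satisfy $a_{\alpha\beta}(0,x,z)=0$ for
$\beta\ne0$. We study a system
\[
 \cM:\quad Pu=0,
\]
where $P$ is an $m'\times m$ matrix with entries in $\cD_*$. We write $\cM_z$
for the system obtained by fixing $z$. Putting $t=0$ in the coefficients of
$P$ gives a matrix $p(x,z,\vartheta)$, also denoted by $\sigma_*(P)$. Fix
integers $\kappa_i$ such that the $i$-th row of $P$ has order at most
$\kappa_i$. Let $\bar p(x,z,\xi)$ be the matrix whose $i$-th row is the
homogeneous part of degree $\kappa_i$ of the $i$-th row of $p(x,z,\xi)$.

\begin{definition}
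The system $\cM$ is \emph{complete of rank $r$} if the following hold.
\begin{itemize}
\item[(C1)] The indicial module
$\overline\cM=\cO[\xi]^m/\cO[\xi]^{m'}p$ is locally free of finite rank $r$
over $\cO$.
\item[(C2)] $\bar p(x,z,\xi)$ has rank $m$ for all $(x,z)\in X$ and
$\xi\in[0,\infty)^n\setminus\{0\}$.
\end{itemize}
\end{definition}

The complete systems of \cite[\S6]{O2} become complete in this sense when
their matrices $P_0,\dots,P_q$ are stacked. From now on $\cM$ is complete.

Let $\widehat\cD=\cD[\vartheta][[t]]$ be the ring of formal operators
$\sum_{\gamma\in\N^n}t^\gamma Q_\gamma$, where
$\vartheta_jt^\gamma=t^\gamma(\vartheta_j+\gamma_j)$. For a formal operator
\emph{at a point} $o\in X$, the $Q_\gamma$ are germs at $o$, with no common
domain required.

\begin{definition}
The system $\cM$ is \emph{involutive at $o$} if every row
$s\in\cO_o[\vartheta]^{m'}$ with $sp=0$ is the constant term of a row $S$ of
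formal operators at $o$ with $SP=0$.
\end{definition}

By (C1), each point has a neighborhood $\Omega$, a product of polydiscs, on
which the rows of an $r\times m$ matrix $b(x,z,\xi)$, polynomial in $\xi$,
form a basis of $\overline\cM$ and
\begin{equation}\label{eq:abc}
 \xi_jb\equiv a_jb,\qquad I_m\equiv cb
 \qquad\text{modulo }\cO(\Omega)[\xi]^{m'}p.
\end{equation}
Here $a_j$ and $c$ are matrices over $\cO(\Omega)$. The $a_j$ commute, and
their joint eigenvalues are the \emph{exponents}. At every point of $\Omega$
the columns of $ce^{\langle a,y\rangle}$ form a basis of the solutions of
$p(\vartheta)\bar u=0$, and
$b(\vartheta)ce^{\langle a,y\rangle}=e^{\langle a,y\rangle}$. We write $b$
for $b(x,z,\vartheta)$.

\begin{lemma}\label{lem:div}
{\rm i)} Every row $Q\in\widehat\cD^m$, on $\Omega$ or at a point of
$\Omega$, can be written as $Q=Gb+SP$ with $G\in\cD[[t]]^r$ and
$S\in\widehat\cD^{m'}$ vanishing at $t=0$ to at least the same order as $Q$.

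{\rm ii)} $\cM$ is involutive at $o\in\Omega$ if and only if every such
relation $Gb=SP$ at $o$ has $G=0$.
\end{lemma}
\begin{proof}
Since $\cD[\vartheta]=\bigoplus_\beta\p_x^\beta\cO[\vartheta]$, it follows
from \eqref{eq:abc} that
\[
 \cD[\vartheta]^m=\cD^rb\oplus\cD[\vartheta]^{m'}p.
\]
For the same reason $G\mapsto Gb$ is injective, and the relations among the
rows of $p$ over $\cD[\vartheta]$ are generated by those over
$\cO[\vartheta]$. Decomposing the terms of lowest degree in $t$ and iterating,
we get i).

Suppose that $\cM$ is involutive at $o$, that $Gb=SP$, and that $S$ vanishes
to order $k$. Then so does $G$, and $G_\gamma b=S_\gamma p$ for $|\gamma|=k$.
Hence $S_\gamma p=0$. Subtracting lifts of these relations, we replace $S$ by
a row vanishing to order $k+1$. By induction $G=0$. Conversely, if $sp=0$,
then i) gives $sP=Gb+S'P$ with $S'$ vanishing at $t=0$. The condition in ii)
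forces $G=0$, so $s-S'$ lifts $s$.
\end{proof}

Applying i) on $\Omega$, we fix matrices $A_j=\sum t^\gamma A_{j,\gamma}$ and
$C$ over $\cD(\Omega)[[t]]$, with constant terms $a_j$ and $c$, such that
\begin{equation}\label{eq:pfaff}
 \vartheta_jb=A_jb+S_jP,\qquad I_m=Cb+S_0P.
\end{equation}

\begin{proposition}\label{prop:commute}
Let $m=1$ and let $P$ consist of $P_1,\dots,P_n\in\cD_*$. Suppose that
$[P_i,P_j]=\sum_\nu R_{ij\nu}P_\nu$ with $R_{ij\nu}\in\cD_*$ and
$\sigma_*(R_{ij\nu})=0$, and that at each point of $X$ the forms
$\bar p_1,\dots,\bar p_n$ have no common zero in $\C^n\setminus\{0\}$. Then
$\cM$ is complete of rank $\kappa_1\cdots\kappa_n$ and is involutive at every
point.
\end{proposition}
\begin{proof}
The forms $\bar p_i(o,\xi)$ are a regular sequence in $\C[\xi]$. By
Nakayama's lemma, applied in each degree, the Koszul complex of the
$\bar p_i$ over $\cO_o[\xi]$ resolves a free $\cO_o$-module of rank
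$\prod\kappa_i$. Filtering by degree gives the same for the $p_i$. This
proves (C1) and shows that the relations are generated by
$p_ip_j-p_jp_i=0$. These lift to
$P_iP_j-P_jP_i-\sum R_{ij\nu}P_\nu=0$.
\end{proof}

\section{Formal solutions and induced equations}\label{sec:formal}
Let $\Lambda\subset\C^n$ be finite and let $\Lambda_j$ be the set of $j$-th
coordinates of its points. Put $\Gamma=\prod_j(\Lambda_j+\N)$ and
$\Delta_\mu=\{\xi\,;\,|\xi_j-\mu_j|<\delta\text{ for all }j\}$.

\begin{definition}
The triple $(\Omega,\Lambda,\delta)$ is \emph{admissible} if $0<4n\delta<1$,
distinct points of $\Lambda_j+\mathbb Z$ are more than $2\delta$ apart for
each $j$, and all exponents at points of $\Omega$ lie in
$\bigcup_{\mu\in\Lambda}\Delta_\mu$.
\end{definition}

Every point has an admissible neighborhood: take for $\Lambda$ the exponents
at that point. Fix an admissible triple. Let $\pi_\mu\in M(r,\cO(\Omega))$ be
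the joint spectral projector of the $a_j$ for $\Delta_\mu$. Thus $\pi_\mu=0$
for $\mu\in\Gamma\setminus\Lambda$, and $\sum\pi_\mu=I_r$.

For $\mu\in\Gamma$ and an open set $\Omega'\subset\Omega$, let
$\cP_\mu(\Omega')$ be the space of holomorphic functions $v(y,x,z)$ on
$\C^n\times\Omega'$ with the following property. For each $j$ there is a monic
$q_j\in\cO(\Omega')[\xi_j]$, all of whose roots satisfy
$|\xi_j-\mu_j|<\delta$, such that $q_j(\vartheta_j)v=0$. For fixed $(x,z)$
such a $v$ is an exponential polynomial with exponents in $\Delta_\mu$. Hence
the sum of the $\cP_\mu$ is direct. Each $\cP_\mu$ is stable under
$\cD[\vartheta]$, because $q_j(\vartheta_j)^2$ kills $\p_{x_i}v$, and
$t^\gamma\cP_\mu\subset\cP_{\mu+\gamma}$.

A \emph{formal series at $o$} is a sum $u=\sum_{\mu\in\Gamma}u_\mu$ of
vectors of germs $u_\mu$ of $\cP_\mu$ at $o$. Formal operators act on such
series. For a formal solution of $\cM$ we define the \emph{boundary value}
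\begin{equation}\label{eq:bv}
 \bv(u)=\sum_{\mu\in\Lambda}\pi_\mu\,(bu_\mu)\big|_{y=0}\in\cO_o^r .
\end{equation}
Put $\nabla_j=\vartheta_j-a_j$.

\begin{lemma}\label{lem:J}
There is an $\cO$-linear map $J_\mu:(\cP_\mu^r)^n\to\cP_\mu^r$ such that
\begin{enumerate}
\item $\pi_\mu(J_\mu f)|_{y=0}=0$ for all $f=(f_1,\dots,f_n)$;
\item $v=e^{\langle a,y\rangle}\pi_\mu v|_{y=0}
 +J_\mu(\nabla_1v,\dots,\nabla_nv)$ for all $v\in\cP_\mu^r$;
\item $\nabla_jJ_\mu f=f_j$ for all $j$, provided
$\nabla_if_j=\nabla_jf_i$ for all $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\nu\in\Lambda\setminus\{\mu\}$ choose $j$ with $\nu_j\ne\mu_j$. If $q_j$
is as in the definition of $\cP_\mu$, then $q_j(a_j)$ is invertible on the
range of $\pi_\nu$, and $q_j(\vartheta_j)-q_j(a_j)$ is divisible by
$\nabla_j$. Hence $\nabla_j$ is bijective on $\pi_\nu\cP_\mu^r$. We put
$\pi_\nu J_\mu f=\nabla_j^{-1}\pi_\nu f_j$ and
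\[
 \pi_\mu J_\mu f=e^{\langle a,y\rangle}\sum_{j=1}^n\int_0^{y_j}
 \bigl(e^{-\langle a,\cdot\rangle}\pi_\mu f_j\bigr)
 (y_1,\dots,y_{j-1},\eta,0,\dots,0)\,d\eta .
\]
This function lies in $\cP_\mu^r$. Indeed, let $q_i(\vartheta_i)$ kill $f$,
and let $\chi$ be the characteristic polynomial of $a_i$ on the range of
$\pi_\mu$. Then $(q_i\chi)(\vartheta_i)$ kills each summand. On the range of
$\pi_\mu$ the three assertions are the Poincar\'e lemma. On the range of
$\pi_\nu$ they hold because the $\nabla_j$ commute.
\end{proof}

By induction on $\hgt\mu$, define $r\times r$ matrices $W_\mu$ of differential
operators in $x$, with coefficients in $\cP_\mu(\Omega)$, by
\begin{equation}\label{eq:W}
 W_\mu=e^{\langle a,y\rangle}\pi_\mu
 +J_\mu\Bigl(\Bigl(\sum_{\gamma\ne0}t^\gamma A_{j,\gamma}
 W_{\mu-\gamma}\Bigr)_{1\le j\le n}\Bigr).
\end{equation}
Here $J_\mu$ is applied to the coefficient of each $\p_x^\beta$, and
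$W_\nu=0$ for $\nu\notin\Gamma$. Put $W=\sum W_\mu$. Expand all the components
of $PCW$ and of $bCW-W$ in Taylor series in $y$. The rows of the coefficients
are sections of $\cD^r$ over $\Omega$, and they generate a left $\cD$-module
$\cI$. We call $\cI\phi=0$ the system of \emph{induced equations}.

\begin{proposition}\label{prop:formal}
Let $o\in\Omega$.

{\rm i)} The map $\bv$ is a bijection from the formal solutions at $o$ onto
$\{\phi\in\cO_o^r\,;\,\cI\phi=0\}$. Its inverse is $\phi\mapsto CW\phi$.

{\rm ii)} The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\cM$ is involutive at $o$.
\item[(b)] $\cI=0$ on $\Omega$.
\item[(c)] For all $\mu\in\Lambda$ and $\phi\in\pi_\mu\cO_o^r$ there is a
formal solution of the form
$ce^{\langle a,y\rangle}\phi+\sum_{\gamma\in\N^n\setminus\{0\}}u_{\mu+\gamma}$.
\end{itemize}
\end{proposition}
\begin{proof}
i) Let $u$ be a formal solution and $\phi=\bv(u)$. By \eqref{eq:pfaff},
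$w=bu$ satisfies $\vartheta_jw=A_jw$ and $u=Cw$. In components,
$\nabla_jw_\mu=\sum_{\gamma\ne0}t^\gamma A_{j,\gamma}w_{\mu-\gamma}$. By
Lemma~\ref{lem:J}~(2) and induction, $w=W\phi$. Hence $u=CW\phi$ and
$\cI\phi=0$. Conversely, if $\cI\phi=0$, then $u=CW\phi$ is a solution with
$bu=W\phi$, and $\bv(u)=\phi$ by Lemma~\ref{lem:J}~(1).

ii) Assume (a). Then the remainder $G=\rem Q$ in Lemma~\ref{lem:div} is
unique. It is $\cD[[t]]$-linear and $t$-adically continuous in $Q$, and
\begin{equation}\label{eq:rem}
 \rem(\vartheta_jQ)=[\vartheta_j,\rem Q]+(\rem Q)A_j .
\end{equation}
Computing $\rem(\vartheta_i\vartheta_jb)$ in two ways shows that the operators
$\vartheta_j-A_j$ commute.

Let $\phi\in\cO_o^r$, $w=W\phi$ and $e_j=(\vartheta_j-A_j)w$. Suppose that all
the components of the $e_j$ of height less than $\hgt\mu$ vanish. Then
$(\vartheta_i-A_i)e_j=(\vartheta_j-A_j)e_i$ gives
$\nabla_ie_{j,\mu}=\nabla_je_{i,\mu}$. Now $e_{j,\mu}=\nabla_jw_\mu-f_j$ with
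$f_j=\sum_{\gamma\ne0}t^\gamma A_{j,\gamma}w_{\mu-\gamma}$. So
$\nabla_if_j=\nabla_jf_i$, and $e_{j,\mu}=0$ by Lemma~\ref{lem:J}~(3). Thus
$\vartheta_jw=A_jw$.

By \eqref{eq:rem}, the map $Q\mapsto(\rem Q)w$ now commutes with the
$\vartheta_j$. It agrees with $Q\mapsto QCw$ on the rows of $I_m$, and hence
for every $Q$. Taking the rows of $P$ and of $b$, we obtain $PCw=0$ and
$bCw=w$. So the generators of $\cI$ kill every $\phi\in\cO_o^r$. They
therefore vanish near $o$, and hence on $\Omega$. This is (b).

If (b) holds, then $CW\phi$ has the form required in (c).

Assume (c), and let $Gb=SP$ with $G\ne0$. Choose $\gamma$ with
$G_\gamma\ne0$ and $|\gamma|$ minimal. For a solution $u$ as in (c), the
component of index $\mu+\gamma$ of $Gbu=0$ is
$t^\gamma G_\gamma e^{\langle a,y\rangle}\phi=0$. Putting $y=0$ and summing
over $\mu$, we find that $G_\gamma$ kills $\cO_o^r$. This is a contradiction,
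and (a) follows from Lemma~\ref{lem:div}.
\end{proof}

\begin{remark}\label{rem:inv}
Since $X$ is connected, (b) shows that a system involutive at one point is
involutive at every point. We then call it \emph{involutive}. Fixing $z$ in
$W$ and in the generators of $\cI$ gives the corresponding objects for
$\cM_z$. Hence all the $\cM_z$ are involutive if $\cM$ is. Conversely, $\cM$
is involutive as soon as $\cM_z$ is so for $z$ in a dense subset of a nonempty
open set.
\end{remark}

\section{Tempered solutions and their boundary values}\label{sec:local}
\begin{definition}
A \emph{tempered solution} near $o\in X$ is a holomorphic solution
$u(y,x,z)$ of $\cM$ on $\{\re y_j<-R\text{ for all }j\}\times\Omega'$ which
satisfies $|u|\le Ke^{R\|y\|}$, for some $R>0$ and some neighborhood
$\Omega'$ of $o$. Their germs form a sheaf $\cS$ on $X$. We write $\cS_z$ for
the corresponding sheaf on $Y$ attached to $\cM_z$.
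\end{definition}

We keep the admissible triple. The set $\Gamma$ is a finite union of sets
$\lambda+\N^n$ which are distinct modulo $\mathbb Z^n$. A formal series can
thus be written as
$\sum_\lambda\sum_{\gamma\in\N^n}t^{\lambda+\gamma}v_{\lambda,\gamma}(y,x,z)$.

\begin{proposition}\label{prop:conv}
For every formal solution at $o$ there are a constant $K$ and a neighborhood
of $o$ on which all the $v_{\lambda,\gamma}$ are defined and
\begin{equation}\label{eq:conv}
 |\p_y^\nu v_{\lambda,\gamma}(0,x,z)|\le K^{|\gamma|+1}\delta^{|\nu|}
 \qquad(\gamma,\nu\in\N^n).
\end{equation}
In particular $|v_{\lambda,\gamma}|\le K^{|\gamma|+1}e^{\delta\|y\|}$, and the
series converges for small $t$ to a tempered solution.
\end{proposition}

We call the sum of such a series \emph{ideally analytic}.

\begin{proof}
We treat one $\lambda$ at a time and omit it from the indices. Put
$d=2\max\kappa_i$ and
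\[
 Q=\bar p^{\,*}(o,\vartheta)\operatorname{diag}(E^{d-2\kappa_i})\,P
  =\sum_\alpha t^\alpha Q_\alpha(x,z,\vartheta,\p_x),
\]
where $\bar p^{\,*}$ is the transpose of $\bar p$ with conjugated
coefficients. Then $Q\in M(m,\cD_*)$ has order at most $d$. By (C2), the part
$\bar q$ of degree $d$ of $Q_0$ is positive definite at $o$ for
$\xi\in[0,\infty)^n\setminus\{0\}$. So
$|\bar q(\gamma)^{-1}|\le K|\gamma|^{-d}$ near $o$ for
$\gamma\in\N^n\setminus\{0\}$.

Center the coordinates $x$ at $o$. For a small $\rho\le1$, a small open set
$U'\subset U$ and $0<\epsilon<\rho$, put
\[
 \|v\|_\epsilon=\sup\bigl\{\delta^{-|\nu|}|\p_y^\nu v(0,x,z)|\,;\,
 \nu\in\N^n,\ \max|x_i|<\rho-\epsilon,\ z\in U'\bigr\}.
\]
Each $\p_{y_j}$ has norm at most $\delta$. Each single $v_\gamma$ has finite
norm on some neighborhood of $o$, because its Taylor coefficients obey linear
recurrences whose characteristic roots have modulus less than $\delta$. The
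equation $Qu=0$ reads
\begin{equation}\label{eq:rec}
 Q_0(\lambda+\gamma+\p_y)v_\gamma
 =-\sum_{\alpha\ne0}Q_\alpha(\lambda+\gamma-\alpha+\p_y,\p_x)
  v_{\gamma-\alpha}.
\end{equation}
Put $k=|\gamma|$. The operator on the left is $\bar q(\gamma)+O(k^{d-1})$.
For $k\ge k_0$ it is therefore invertible, with inverse of norm at most
$Kk^{-d}$, on our neighborhood and on every smaller one. Shrink the
neighborhood so that the $v_\gamma$ with $|\gamma|<k_0$ have bounded norms.
Then \eqref{eq:rec} extends all the other $v_\gamma$ to it.

Put $N_k=\max_{|\gamma|=k}\sup_\epsilon\epsilon^{dk}\|v_\gamma\|_\epsilon$.
For $|\gamma'|=h<k$ and $|\beta|\le d$, Cauchy's inequality between
$\epsilon k/(k+1)$ and $\epsilon$ gives
\[
 \epsilon^{dk}\|\p_x^\beta v_{\gamma'}\|_\epsilon
 \le d!\,e^d(k+1)^{|\beta|}N_h .
\]
In \eqref{eq:rec}, $\p_x^\beta$ is accompanied by an operator of norm at most
$K^{|\alpha|}k^{d-|\beta|}$. Hence $N_k\le\sum_{i=1}^kK^iN_{k-i}$ for
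$k\ge k_0$, and so $N_k=O((2K)^k)$. Taking $\epsilon=\rho/2$ proves
\eqref{eq:conv}.
\end{proof}

For a polydisc $B\subset\C^n$ put $B^-=B+(-\infty,0]\e$. Let
$\Omega'\subset\Omega$ be connected, and suppose that $B^-\times\Omega'$ lies
over a set $\{\max|t_j|<\epsilon\}\times\Omega'$ on which the coefficients of
$P$ are holomorphic. For $h\in\mathbb R$ let $F_h$ be the space of holomorphic
functions on $B^-\times\Omega'$ with
\[
 f(\eta+s\e,x,z)=O(e^{hs})\qquad(s\to-\infty)
\]
locally uniformly in $(\eta,x,z)\in B\times\Omega'$. It is stable under
differentiation, $t_jF_h\subset F_{h+1}$, and
$\cP_\mu(\Omega')\subset F_{\hgt\mu-n\delta}$.

\begin{proposition}\label{prop:asym}
Let $u$ be a solution with entries in some $F_{h_0}$. There is a unique formal
series $\sum u_\mu$, with $u_\mu\in\cP_\mu(\Omega')^m$, such that
$u-\sum_{\hgt\mu<h+1}u_\mu\in F_h^m$ for every $h$. It is a formal solution.
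\end{proposition}
\begin{proof}
Let $\cP=\bigoplus_\mu\cP_\mu(\Omega')$. We first show the following. Suppose
that $q_j(\vartheta_j)f\in F_h$ for each $j$, where
$q_j\in\cO(\Omega')[\xi_j]$ is monic and its roots are at distance less than
$\delta$ from $\Lambda_j+\N$. Then $f\in\cP+F_{h-1/2}$.

The vector $V=(\vartheta^\nu f)_{\nu_j<\deg q_j}$ satisfies
$\vartheta_jV-L_jV\in F_h$, where the $L_j$ are commuting companion matrices.
Let $V_\mu$ be its spectral component for $\Delta_\mu$, and put
$Z=e^{-\langle L,y\rangle}V_\mu$. All the $\vartheta_jZ$ lie in $F_{h'}$ with
$h'=h-\hgt\mu-n\delta$. If $h'>0$, then $Z$ has a limit $Z_\infty(x,z)$ as
$s\to-\infty$, independent of $\eta$, and $Z-Z_\infty\in F_{h'}$. Thus
$V_\mu-e^{\langle L,y\rangle}Z_\infty\in F_{h-2n\delta}$. If $h'\le0$,
integration from $s=0$ gives $Z\in F_{h'-\epsilon'}$ for all $\epsilon'>0$,
and thus $V_\mu\in F_{h-2n\delta-\epsilon'}$. Since $2n\delta<1/2$, the claim
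follows.

Let $\chi_j$ be the characteristic polynomial of $a_j$. By \eqref{eq:abc} and
the Cayley--Hamilton theorem, $\chi_j(\xi_j)I_m$ is a left multiple of $p$.
Hence
\begin{equation}\label{eq:CH}
 \chi_j(\vartheta_j)u=\sum_it_iQ_{ij}u,
\end{equation}
where the $Q_{ij}$ are polynomials in $\vartheta$ and $\p_x$ with holomorphic
coefficients. Suppose that the entries of $u$ lie in $\cP+F_h$. By Taylor's
formula in $t$, those of the right side lie in $\cP+F_{h+1}$. Apply a monic
polynomial in $\vartheta_j$ which kills the part in $\cP$. The claim then puts
the entries of $u$ in $\cP+F_{h+1/2}$. By induction they lie in $\cP+F_h$ for
every $h$.

An exponential polynomial in $F_h$ has only exponents of height at least $h$,
since an operator with constant coefficients isolates any one of its
exponentials. So an element of $\cP\cap F_h$ has no component with
$\hgt\mu\le h-1$. This gives the existence and uniqueness of the series. The
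series of $Pu=0$ is $P\sum u_\mu$, which must therefore vanish.
\end{proof}

We call this series the \emph{expansion} of $u$. By uniqueness it is
compatible with shrinking $B^-$ or $\Omega'$ and with fixing $z$. Every
tempered solution thus has a well-defined expansion. The sum of a formal
solution has that formal solution as its expansion.

\begin{lemma}\label{lem:flat}
A tempered solution whose expansion is zero vanishes.
\end{lemma}
\begin{proof}
Fix $z$, and let $\chi$ be the characteristic polynomial of $a_1+\dots+a_n$.
As in \eqref{eq:CH}, $\chi(E)u=\sum t_iQ_iu$ with $Q_i$ of order at most $N$,
for some $N\ge1$. Take $B$ of radius $\pi N+2$, and let $x$ run over a small
polydisc. Let $\|f\|_{k,\epsilon}$ be the supremum of $e^{-k\re y_1}|f|$ on
the domain obtained by decreasing the radii of both polydiscs by $\epsilon$.
By hypothesis $\|u\|_{k,\epsilon}<\infty$ for all $k$ and all small
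$\epsilon>0$.

If $f$ and its derivatives decay faster than every exponential, then
\[
 f(y)=\int_{-\infty}^0e^{-\zeta s}\bigl((E-\zeta)f\bigr)(y+s\e)\,ds .
\]
Factor $\chi$ at each $x$. For $k\ge k_0$, this formula and Cauchy's
inequality give
\[
 \|u\|_{k+1,\epsilon+\epsilon'}\le\|\chi(E)u\|_{k+1,\epsilon+\epsilon'}
 \le Ke^{k\epsilon'}(\epsilon')^{-N}\|u\|_{k,\epsilon}.
\]
Fix a small $\epsilon$ and apply this $l$ times with $\epsilon'=\epsilon/l$.
We get $|u|\le K(Kl^Ne^{\re y_1})^l$ for every $l$, on a domain independent
of $l$. A suitable choice of $l$ yields
$|u|\le K\exp(-K^{-1}e^{-\re y_1/N})$.

For $\eta$ near the center of $B$, the function $u(\eta+s\e,x,z)$ of
$e^{-s/N}$ is therefore holomorphic and exponentially small in a sector of
opening $2\pi$. By Watson's lemma, which applies to any opening greater than
$\pi$, it vanishes.
\end{proof}

We can now state the first main result. Boundary values of tempered solutions
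are defined by applying \eqref{eq:bv} to their expansions.

\begin{theorem}\label{thm:local}
Let $\cM$ be a complete system of rank $r$, and let $(\Omega,\Lambda,\delta)$
be admissible.

{\rm i)} Every tempered solution is ideally analytic, and
\[
 \bv:\ \cS|_\Omega\xrightarrow{\ \sim\ }\{\phi\in\cO^r\,;\,\cI\phi=0\}
\]
is an isomorphism of sheaves. Its inverse is the convergent series
$\phi\mapsto CW\phi$.

{\rm ii)} $\bv$ is an isomorphism onto $\cO^r|_\Omega$ if and only if $\cM$ is
involutive. In that case the solution with boundary value
$\phi\in\pi_\mu\cO^r$ has the leading term $ce^{\langle a,y\rangle}\phi$.

{\rm iii)} These maps commute with fixing $z$. In particular, if $\cM$ is
involutive, $\phi\mapsto CW\phi$ depends holomorphically on $z$ and is a
bijection from $\cO_Y^r$ onto $\cS_z$ over the slice of $\Omega$, for every
$z$.

{\rm iv)} If $p$ does not depend on $x$, the germs of $\cS_z$ are finite sums
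of terms $t^\lambda(\log t)^\nu f(t,x)$ with $f$ holomorphic. They are thus
exactly the ideally analytic solutions in the sense of \cite{O2}.
\end{theorem}
\begin{proof}
The expansion of a tempered solution $u$ converges by
Proposition~\ref{prop:conv}, and its sum is $u$ by Lemma~\ref{lem:flat}. So
the expansion identifies the stalk of $\cS$ at $o$ with the space of formal
solutions at $o$. Now i)--iii) follow from Proposition~\ref{prop:formal} and
Remark~\ref{rem:inv}.

For iv), fix $z$, take $b$ independent of $x$, and let $\Lambda$ be the set of
exponents. The coefficients of $W_\mu$ are then $t^\mu$ times polynomials in
$y$. The degree in $y$ can increase in \eqref{eq:W} only for the finitely many
$\mu\in\Lambda$, so it is bounded. By \eqref{eq:conv} the coefficient of each
$y^\nu$ converges.
\end{proof}

\begin{remark}
Theorem~6.5 of \cite{O2} rests on Theorem~6.3 there. The proof of the latter
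uses the commutator relation \cite[(4.2)]{O2} and non-resonance to obtain
condition (c) of Proposition~\ref{prop:formal} for $z\ne0$. By
Remark~\ref{rem:inv}, the systems treated there are involutive, and
Theorem~\ref{thm:local} applies to them.
\end{remark}

\section{Solutions on the whole parameter space}\label{sec:global}
In this section $\cM$ is complete and involutive, and we assume the following.
\begin{itemize}
\item[(G1)] $U$ is Stein, $p$ does not depend on $x$, and the vector bundle on
$U$ defined by $\overline\cM$ is trivial.
\item[(G2)] The exponents at $z$ are among the values $\lambda^i(z)$ of
finitely many holomorphic maps $\lambda^i:U\to\C^n$.
\end{itemize}
These hold in the setting of \cite[\S6]{O2}. There $U$ is convex, so that the
bundle is trivial by Grauert's theorem \cite{Gr}. For Cartan's Theorems A and
B and the Oka--Weil approximation theorem we refer to \cite{Ho}.

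The rows $\xi^\alpha e_i$ with $|\alpha|<r$ span every fiber of
$\overline\cM$. By Theorem~B we may therefore choose one matrix $b(z,\xi)$ on
all of $U$. By Lemma~\ref{lem:div}~ii) the matrices $A_j$ and $C$ are unique,
so they are defined on all of $X$. Let $\mathbb K$ be the field of fractions
of $\cO(U)$. We may assume that the $\lambda^i$ are the distinct joint
eigenvalues of the $a_j$ over $\mathbb K$. Let
$\varpi_i\in M(r,\mathbb K)$ be their spectral projectors.

For $o\in U$ put $\Lambda_o=\{\lambda^i(o)\}$. Choose $\delta$ for $\Lambda_o$
as in \S\ref{sec:formal}, and a connected neighborhood $U_o$ of $o$ with
$\lambda^i(U_o)\subset\Delta_{\lambda^i(o)}$ for all $i$.
Theorem~\ref{thm:local} gives an isomorphism
$\bv_o:\cS\to\cO^r$ over $Y\times U_o$.

A \emph{differential operator of infinite order} is a series
$H=\sum h_\beta(x,z)\p_x^\beta$ such that
\[
 \|H\|_{L,R}=\sum_\beta\beta!\,R^{|\beta|}\sup_L|h_\beta|<\infty
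\]
for all $R>0$ and all compact sets $L$ in a chart. By Cauchy's inequality such
an operator acts on the sheaf $\cO$. Operators of finite order are included.

\begin{theorem}\label{thm:global}
Let $\cM$ be complete and involutive, and assume {\rm(G1)} and {\rm(G2)}.
There is an isomorphism of sheaves
\[
 \Theta:\ \cO^r\xrightarrow{\ \sim\ }\cS\qquad\text{on all of }Y\times U
\]
such that, for every $o\in U$, $\bv_o\circ\,\Theta$ and its inverse are
matrices of differential operators of infinite order on $Y\times U_o$. In
particular $\Theta$ depends holomorphically on $z$ and gives a bijection from
$\cO_Y^r$ onto $\cS_z$ for every $z\in U$.

Over any relatively compact open subset of $U$ there is such an isomorphism
with operators of finite order.
\end{theorem}

We introduce a further parameter $T\in\C$ and the system $\cM^T$ obtained by
substituting $Tt$ for $t$ in the coefficients. This substitution is a ring
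endomorphism of $\widehat\cD$. So $\cM^T$ is complete and involutive, with the
same $p$ and $b$ and with matrices $A_j(Tt)$ and $C(Tt)$. Let $\bv_o^T$ be its
boundary value map over $Y\times U_o\times\C$. Put
\[
 \mathcal R=\mathbb K\otimes_{\cO(U)}\cD(X)[T].
\]
Functions of $z$ and $T$ are central in this ring.

\begin{lemma}\label{lem:g}
There are matrices $g_o(T)\in GL(r,\mathcal R)$, $o\in U$, with $g_o(0)=I_r$,
such that $g_og_{o'}^{-1}$ is holomorphic on $Y\times(U_o\cap U_{o'})$ and is
equal there to $\bv_o^T(\bv_{o'}^T)^{-1}$.
\end{lemma}
\begin{proof}
Let $\Xi$ be the set of maps $\lambda^i+\gamma$ with $\gamma\in\N^n$. Carry
out the recursion \eqref{eq:W} for $\cM^T$ with $\Xi$ in place of $\Gamma$,
with $t^\theta\mathbb K[y]$ ($\theta\in\Xi$) in place of $\cP_\mu$, and with
the $\varpi_i$ in place of the $\pi_\mu$. This is possible because $\nabla_j$
is bijective on $\varpi_it^\theta\mathbb K[y]^r$ whenever
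$\theta_j\not\equiv\lambda^i_j$. We obtain a series $V=\sum_\theta V_\theta$
with $V_\theta\in t^\theta M(r,\mathcal R[y])$. By the recursion,
\begin{equation}\label{eq:V}
 V\varpi_i=e^{\langle a,y\rangle}\varpi_i
 +\sum_{\gamma\in\N^n\setminus\{0\}}V_{\lambda^i+\gamma}\varpi_i,
 \qquad V_{\lambda^i+\gamma}\varpi_i\text{ is divisible by }T^{|\gamma|}.
\end{equation}

The projectors on $U_o$ are $\pi_\mu=\sum_{\lambda^i(o)=\mu}\varpi_i$. Define
\[
 g_o(T)=\sum_{\mu\in\Lambda_o}\pi_\mu
 \sum_{\theta\in\Xi,\ \theta(o)=\mu}V_\theta\big|_{y=0}.
\]
The sum is finite, so $g_o\in M(r,\mathcal R)$. By \eqref{eq:V}, $g_o-I_r$ is
divisible by $T$ and is a sum of terms $\pi_{\mu'}(\cdots)\pi_\mu$ with
$\hgt\mu'>\hgt\mu$. It is therefore nilpotent, and $g_o$ is invertible.

Call $z$ generic if none of the countably many denominators above vanishes at
$z$ and the vectors $\theta(z)$, $\theta\in\Xi$, are distinct. Generic points
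are dense. For generic $z$ and fixed $T$, the series $V$ is the series $W$ of
$\cM^T_z$, taken with its exact exponents. By Theorem~\ref{thm:local}, the
tempered solutions of $\cM^T_z$ are then the sums $u=C(Tt)V\phi$, and
$bu=V\phi$. If $z\in U_o$, grouping the terms according to $\theta(o)$ gives
the expansion of $u$ relative to $\Lambda_o$. Hence $\bv_o^T(u)=g_o\phi$.

Thus $\bv_o^T(\bv_{o'}^T)^{-1}$ and $g_og_{o'}^{-1}$ agree for generic $z$.
The former takes holomorphic functions of $(x,z,T)$ to holomorphic functions.
Applying both to monomials in $x$, we see that the coefficients of the latter
are holomorphic and that the two agree everywhere.
\end{proof}

The next lemma is the analogue of Quillen's lemma \cite[Lemma~1]{Qu}.

\begin{lemma}\label{lem:flow}
For each $o\in U$ there is $f\in\cO(U)$, with $f(o)\ne0$, which has the
following property. For every $o'\in U$, putting $h_{o'}=g_{o'}g_o^{-1}$, the
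matrix
\[
 h_{o'}(T+fs)\,h_{o'}(T)^{-1}
\]
and its inverse are polynomials in $(T,s)$ whose coefficients are holomorphic
differential operators on $Y\times U_{o'}$.
\end{lemma}
\begin{proof}
The denominators of $h_{o'}^{\pm1}$ are functions of $z$. So there is a least
effective divisor on $U_{o'}$ whose local equations make both $h_{o'}$ and
$h_{o'}^{-1}$ holomorphic. We have $h_{o''}=(g_{o''}g_{o'}^{-1})h_{o'}$, where
the first factor and its inverse are holomorphic over
$U_{o'}\cap U_{o''}$. Since functions of $z$ are central, the divisors agree
on the overlaps. They define a divisor on $U$, which misses $o$ because
$h_o=I_r$.

By Theorem~A there is a global section $f_0$ of the ideal of this divisor with
$f_0(o)\ne0$. Put $f=f_0^2$. Then
\[
 h_{o'}(T+fs)h_{o'}(T)^{-1}
 =I_r+\frac{h_{o'}(T+fs)-h_{o'}(T)}{f_0}\cdot f_0h_{o'}(T)^{-1},
\]
and both factors on the right are holomorphic. The inverse is obtained by
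replacing $(T,s)$ with $(T+fs,-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose points $o_1,o_2,\dots$ such that the functions $f_1,f_2,\dots$ attached
to them by Lemma~\ref{lem:flow} have no common zero. Write $g_i=g_{o_i}$. For
$s=(s_1,\dots,s_k)$ put $T_0=0$, $T_i=f_1s_1+\dots+f_is_i$ and
\[
 G(s)=g_k(T_k)^{-1}g_k(T_{k-1})\cdots g_1(T_1)^{-1}g_1(T_0),
 \qquad H_o(s)=g_o(T_k)G(s).
\]
Appending zeros to $s$ does not change these matrices. Put
$h_{o,i}=g_og_i^{-1}$. Since $g_o(0)=I_r$, the product telescopes to
\[
 H_o(s)=h_{o,k}(T_k)h_{o,k}(T_{k-1})^{-1}\cdots
        h_{o,1}(T_1)h_{o,1}(T_0)^{-1}.
\]
By Lemma~\ref{lem:flow}, $H_o(s)$ and its inverse are polynomials in $s$ whose
coefficients are holomorphic differential operators on $Y\times U_o$.

Now let $s=s(z)$ be holomorphic on an open set $U'$, with $\sum f_is_i=1$.
Then $T_k=1$, and Lemma~\ref{lem:g} gives
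\begin{equation}\label{eq:glue}
 H_o=\bv_o\bv_{o'}^{-1}H_{o'}
 \qquad\text{over }U'\cap U_o\cap U_{o'}.
\end{equation}
So the maps $\bv_o^{-1}H_o$ glue to an isomorphism $\cO^r\to\cS$ over
$Y\times U'$.

Exhaust $U$ by holomorphically convex compact sets $Z_\nu$, each in the
interior of the next. Choose $k_1<k_2<\cdots$ such that
$f_1,\dots,f_{k_\nu}$ have no common zero on $Z_\nu$. By Theorem~B the
equation $\sum_{i\le k_\nu}f_is_i=1$ has a holomorphic solution
$\sigma^{(\nu)}$ on a Stein neighborhood of $Z_\nu$. This proves the last
assertion of the theorem.

For the first assertion we construct solutions $s^{(\nu)}$ near $Z_\nu$
inductively, starting from $s^{(1)}=\sigma^{(1)}$. Append zeros to $s^{(\nu)}$
to make its length $k_{\nu+1}$, and approximate it uniformly on $Z_\nu$ by
$s'\in\cO(U)^{k_{\nu+1}}$. Then
\[
 s^{(\nu+1)}=s'+\Bigl(1-\sum f_is'_i\Bigr)\sigma^{(\nu+1)}
\]
is a solution near $Z_{\nu+1}$, and it is as close to $s^{(\nu)}$ on $Z_\nu$
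as we wish.

Choose countably many compact sets $L_l\subset Y\times U_{o'_l}$, each in a
chart, whose interiors cover $X$. Since $H_o(s)^{\pm1}$ is a polynomial in
$s$ for each length of $s$, we can arrange that
\[
 \bigl\|H_{o'_l}(s^{(\nu+1)})^{\pm1}-H_{o'_l}(s^{(\nu)})^{\pm1}
 \bigr\|_{L_l,\nu}<2^{-\nu}
\]
for all $l\le\nu$ with $L_l\subset Y\times Z_\nu$. Then the sequences
$H_{o'_l}(s^{(\nu)})^{\pm1}$ converge in every norm $\|\cdot\|_{L_l,R}$. Their
limits are operators of infinite order on the interior of $L_l$. By Cauchy's
inequality the two limits are inverse to each other, and \eqref{eq:glue}
passes to the limit. The glued map is the required $\Theta$. None of the
operators differentiates in $z$, so the assertion for fixed $z$ follows from
Theorem~\ref{thm:local}~iii).
\end{proof}

\begin{remark}
On $U_o$ the proof of Lemma~\ref{lem:g} gives
$\bv_o^{-1}\phi=CVg_o(1)^{-1}\phi$ for generic $z$, where $V$ is taken at
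$T=1$. This writes the holomorphic family as a combination of the generic
solutions. For any number of parameters, the entries of $g_o(1)^{-1}$ play the
role of the operators $R_{ij}$ in \cite[Theorem~6.5]{O2}.
\end{remark}

\section{Solutions without growth conditions}\label{sec:all}
We return to an arbitrary complete system. The following theorem applies in
particular to the systems of Proposition~\ref{prop:commute}. Its proof uses
Ovsyannikov's method, as in the case of one wall (cf.~\cite{BG}, \cite{Ta}).

\begin{theorem}\label{thm:all}
Suppose that $\bar p(o,\xi)$ has rank $m$ for all
$\xi\in\C^n\setminus\{0\}$. For each neighborhood $\Omega'$ of $o$ there is
$\epsilon>0$ with the following property. Let $B$ be a polydisc in
$\{\re y_j<\log\epsilon\text{ for all }j\}$, and let $u$ be any holomorphic
solution on $B\times\Omega'$. Then, for $(x,z)$ near $o$, $u$ continues
analytically along $B^-$ to an ideally analytic solution.
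\end{theorem}
\begin{proof}
By the Nullstellensatz there is $k\ge\max(1,\kappa_1,\dots,\kappa_{m'})$ such
that the rows of $\xi^\alpha I_m$, $|\alpha|=k$, are homogeneous combinations
of the rows of $\bar p(o,\xi)$. Form the same combinations of the equations,
and invert a matrix which equals the identity at $(0,o)$. We obtain
\begin{equation}\label{eq:top}
 \vartheta^\alpha u=\sum_{|\alpha'|<k,\ |\alpha'|+|\beta|\le k}
 c_{\alpha\alpha'\beta}(t,x,z)\,\vartheta^{\alpha'}\p_x^\beta u
 \qquad(|\alpha|=k),
\end{equation}
where $c_{\alpha\alpha'\beta}(0,x,z)=0$ for $\beta\ne0$.

Put $y=\eta+s\e$ with $\eta\in B$, and $\tau=\epsilon e^s$, so that
$|t_j|\le|\tau|$. Consider the vector
$V=(\tau^{|\beta|/k}\vartheta^\alpha\p_x^\beta u)_{|\alpha|+|\beta|<k}$. By
\eqref{eq:top} it satisfies
\[
 \p_sV=M_0V+\tau^{1/k}\sum_{i=1}^{n'}M_i\,\p_{x_i}V,
\]
where the matrices $M_i$ are holomorphic and are bounded near $o$ by a
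constant $K$ independent of $\epsilon$ and $\eta$.

Let $s_0,s_1\le0$. Iterate Duhamel's formula from $s_0$ to $s_1$, using the
fundamental matrix of $\p_s-M_0$. Write $|\cdot|_\rho$ for the supremum on the
polydisc of radius $\rho$ in $x$ centered at $o$. Since
$\int_{-\infty}^0\tau^{1/k}ds=k\epsilon^{1/k}$, Cauchy's inequality bounds the
$l$-th term, on the polydisc of radius $\rho/2$, by
\[
 e^{K|s_1-s_0|}\Bigl(\frac{2n'Kl}{\rho}\Bigr)^l
 \frac{(k\epsilon^{1/k})^l}{l!}\,|V(s_0)|_\rho .
\]
If $\epsilon^{1/k}/\rho$ is small enough, the series converges. The solution
with given value at $s_0$ then exists, is unique, and satisfies
\begin{equation}\label{eq:ovs}
 |V(s_1)|_{\rho/2}\le2e^{K|s_1-s_0|}|V(s_0)|_\rho .
\end{equation}

Take $s_0=0$. The series is holomorphic in $(\eta,x,z)$ and in $s_1$ near the
negative axis, and for small $s_1$ it agrees with the given $V$. By the
identity theorem, its component with $\alpha=\beta=0$ depends only on
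$(\eta+s_1\e,x,z)$ and continues $u$ to a solution on $B^-$. By \eqref{eq:ovs}
this solution lies in $F_{-K}^m$.

By Propositions~\ref{prop:asym} and \ref{prop:conv}, $u$ has an expansion,
which converges to an ideally analytic solution $u'$. Far enough along $B^-$,
and for $(x,z)$ near $o$, the solution $u-u'$ decays faster than every
exponential. Apply \eqref{eq:ovs} to it, with smaller $\rho$ and $\epsilon$,
and let $s_0\to-\infty$. This gives $u=u'$.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{example}
Let $\bar L_2,\dots,\bar L_{n+1}$ be the generators of the invariant
differential operators on $SL(n+1,\mathbb R)/SO(n+1)$ given in
\cite[\S7]{O2}. Consider
\[
 \bar L_ku=\sigma_*(\bar L_k)(z)\,u\qquad(2\le k\le n+1),
 \qquad z\in U=\C^n .
\]
The operators commute, and their symbols are elementary symmetric polynomials
in affine functions of $\xi$. By Proposition~\ref{prop:commute} the system is
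complete and involutive of rank $(n+1)!$. Its exponents are affine functions
of $z$. Theorem~\ref{thm:global} therefore parametrizes the ideally analytic
eigenfunctions by $(n+1)!$ analytic functions on the edge, bijectively for
every $z\in\C^n$ and by a map which is entire in $z$.
Theorem~\ref{thm:all} also applies.
\end{example}

\begin{example}
Operators of infinite order are needed in Theorem~\ref{thm:global}, already
for the upper half plane. Let $Y=U=\C$ and
$P=(\vartheta-\frac12)^2-z^2+t^2\p_x^2$. For $2z\notin\mathbb Z$ the tempered
solutions are $u_+\phi_++u_-\phi_-$, where
\[
 u_\pm=t^{\frac12\pm z}\sum_{j\ge0}
 \frac{(-t^2\p_x^2/4)^j}{j!\,(1\pm z)(2\pm z)\cdots(j\pm z)}.
\]
Any $\Theta$ as in the theorem has the form $u_+D_++u_-D_-$, with rows of
operators $D_\pm$ meromorphic in $z$. Suppose that $\bv_o\circ\,\Theta$ has
finite order for some $o$. Then $D_\pm$ have order at most some $d$ near $o$,
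and hence for all $z$.

Let $k$ be an integer with $2k>d$. Near $z=k$ the components of $\Theta\phi$
of indices $\frac12-k$ and $\frac12+k$ are holomorphic. Their values at $y=0$
show that
\[
 D_-\qquad\text{and}\qquad
 D_++\frac{(-\p_x^2/4)^k}{k!\,(1-z)\cdots(k-z)}\,D_-
\]
are holomorphic. So the residue of $D_+$ at $z=k$ is a nonzero multiple of
$\p_x^{2k}D_-|_{z=k}$. Comparing orders gives $D_-|_{z=k}=0$. Then no solution
in the image of $\Theta$ at $z=k$ has a term $t^{\frac12-k}$, which
contradicts Theorem~\ref{thm:local}~ii).
\end{example}

\begin{example}
When there is resonance, the commutator relation \cite[(4.2)]{O2} cannot
replace involutivity. Let $n=n'=1$ and
\[
 P_0=\vartheta(\vartheta-1),\qquad P_1=\vartheta,\qquad P_2=t\p_x .
\]
The system is complete of rank $1$. The relation holds, since $[P_0,P_1]=0$
and $[P_0,P_2]=2t\p_xP_1$. But the solutions are the constants, so the
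boundary values are subject to $\p_x\phi=0$.

Condition (C2) cannot be omitted either. The operator $\vartheta-t\p_x^2$
satisfies (C1) and has no relations to lift, but its formal solution
$\sum t^j\phi^{(2j)}(x)/j!$ diverges for $\phi=(1-x)^{-1}$.
\end{example}

\end{document}
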